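\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\kk{{\Bbbk}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cZ{{\mathcal Z}}
\def\BM{{\mathrm{BM}}}
\def\Aff{{\mathrm{Aff}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
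\numberwithin{equation}{section}

\begin{document}

\title{Optimal resolutions of toric substacks by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a toric substack of a smooth toric stack over any field, with no properness assumption, we construct a resolution by Bondal-Thomsen line bundles that has the least rank in every degree among all linearized Bondal-Thomsen resolutions. In the positively graded case it is a direct summand of each of them, and over $\C$ it recovers the minimal resolution of Han. We then find the exact range in which Han's canonicity persists: canonical minimal resolutions in codimension $k$ and characteristic $p>0$ exist if and only if $p>k+1$ or $(k,p)$ is $(1,2)$ or $(2,3)$. Finally, the resolution can be defined over $\Z$ when $k\le4$, while for $k\ge5$ this fails even for a point of a smooth projective toric variety.
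\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $i:\cY\hookrightarrow\cX$ be a toric substack of codimension $k$ in a smooth toric stack. Hanlon, Hicks and Lazarev \cite{HHL} resolved $i_*\cO_\cY$ by line bundles of the Bondal-Thomsen collection, using a cell decomposition of $(S^1)^k$. By Borisov-Han \cite{BH} and Berkesch-Cranton Heller-Smith-Yang \cite{BCHSY}, this HHL resolution comes from a free resolution of a saturated monoid algebra, the module studied by Brown-Erman \cite{BE}. Favero and Sapronov \cite{FS} computed the Betti numbers of its minimization. Han \cite{Han} constructed the minimization itself over $\C$, with canonical differentials built from Moore-Penrose inverses.

\smallskip

Han's theorem leaves three questions open. First, minimality there means that the differentials have no invertible entries. For complexes of sheaves this implies neither uniqueness nor that the ranks are smallest. Second, the construction needs the Bondal-Thomsen collection to be a poset in which nonconstant monomials strictly change the degree. This positivity is automatic for complete fans but can fail otherwise: for the identity point of $[\A^1/\mu_2]$, the formula for the terms gives the zero complex. Third, Moore-Penrose inverses need not exist in positive characteristic. In this paper we answer all three questions.

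\subsection{Main results}

Let $\kk$ be a field. The embedding determines a lattice $M\subseteq\Z^n$ of rank $k$, where $n$ is the number of rays of $\cX$. The ring $S=\kk[x_1,\dots,x_n]$ is graded by $A=\Z^n/M$. We call $M$ \textit{positive} if $M\cap\N^n=0$. Put $V=M_\R\subseteq\R^n$, and for $a\in\Z^n$ let
\[
P_a=\{v\in V: v_j\le a_j\ \forall j\},\quad P^a=\{v\in V: v_j>a_j-1\ \forall j\},\quad Q_a=P_a\cap P^a .
\]
The Bondal-Thomsen degrees, and a larger set of degrees, are
\[
BT=\{[a]\in A: Q_a\neq\emptyset\}\ \subseteq\ W=\{[a]\in A: P_a\neq\emptyset,\ P^a\neq\emptyset\}.
\]
A \textit{linearized complex with degrees in $W$} is a bounded $A$-graded complex of finite sums of the modules $S(-a)$, $[a]\in W$, regarded as a complex of line bundles on $\cX$. The HHL resolution and Han's resolution are of this kind.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:A}
Over any field and for any $M$, the complex $F_\bullet$ constructed in Section \ref{sec:construction} is a linearized resolution of $i_*\cO_\cY$ with degrees in $BT$. Let $E_\bullet$ be any linearized complex with degrees in $W$ that resolves $i_*\cO_\cY$ over the open torus. Then $F_\bullet$ is a retract of $E_\bullet$ up to homotopy, and
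\[
\rk F_j\le\rk E_j\quad\text{for all }j.
\]
If $M$ is positive, then $F_\bullet$ is a direct summand of $E_\bullet$.
\end{theorem}

The stronger statement, in which the linearization is forgotten, is false. On the Hirzebruch surface $\mathbb F_2$ there is a smooth toric curve whose minimal resolution in the sense of \cite{Han} has ranks $(3,3)$, while the same line bundles give a resolution with ranks $(2,2)$; see Example \ref{eg:F2}. Such behavior requires base loci.

\begin{theorem}[= Theorem \ref{thm:nonlinear}]\label{thm:B}
Let $Y$ be a normal toric subvariety of a smooth projective toric variety $X$. Suppose that $Y$ avoids the stable base locus of $D$ for every Bondal-Thomsen line bundle $\cO(-D)$ of $X$. Then $F_\bullet$ is a direct summand of every bounded resolution of $\cO_Y$ by Bondal-Thomsen line bundles.
\end{theorem}

The hypothesis holds for the identity point of every $X$, and for every $Y$ if these divisors $D$ are nef.

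\subsection{Dependence on the characteristic}

Han's differentials involve no choices, so they commute with all isomorphisms of the input data. We take this property as the definition of \textit{canonical} (Definition \ref{def:canonical}). It is considered for positive lattices only, since otherwise it can fail even over $\C$ (Example \ref{eg:mu3}).

\begin{theorem}[= Theorem \ref{thm:canonical}]\label{thm:C}
Let $k\ge1$ and let $\kk$ have characteristic $p$. Canonical minimal resolutions in codimension $k$ exist over $\kk$ if and only if
\[
p=0,\qquad\text{or}\qquad p>k+1,\qquad\text{or}\qquad (k,p)\in\{(1,2),(2,3)\}.
\]
\end{theorem}

\begin{theorem}[= Theorem \ref{thm:integral}]\label{thm:D}
If $k\le4$, then $F_\bullet$ can be defined over $\Z$. For all $k\ge5$ and $m\ge2$ there is a smooth projective toric $k$-fold such that, for its identity point, $\rk F_2$ and $\rk F_3$ are larger in every characteristic dividing $m$ than in characteristic zero.
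\end{theorem}

\subsection{Strategy of the proofs and earlier work}

In the positive case we use Han's construction, which allows any splitting of the chain complexes of the sets $Q_a$. In general we pass to a positive quotient of $M$, lift its resolution, and tensor with a Koszul complex. This quotient was used by Charalambous, Thoma and Vladoiu \cite{CTV} to count generators of lattice ideals.

\smallskip

Optimality rests on one observation. Maps from $S(-a)$ to the HHL complex are chains on $P_a$, and maps in the other direction are compactly supported cochains on $P^a$. Both sets are convex. So for $[a]\in W$ both kinds of maps can be computed on the open torus, where all resolutions are homotopy equivalent. Uniqueness of minimal resolutions under additional hypotheses appears in \cite{FS}. The case of a point in a projective variety is also closely related to the tilting theorem for the Cox category \cite{BBB+}. Our proofs use neither result.

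\smallskip

Canonical minimal resolutions of monomial ideals, toric rings and lattice ideals were obtained by averaging splittings in \cite{Tchernev,EMO,LMO}. Those constructions exclude finitely many primes depending on the input, or extend the field. We average over a torsor for a finite subgroup of $GL_k(\Q)$, so that only the codimension matters. For the negative results we construct sets $Q_a$ with prescribed topology and symmetry. That Betti numbers of toric rings can depend on the characteristic is well known, see \cite{BrH}. The new points in Theorem \ref{thm:D} are the sharp codimension and the realization by a point of a smooth projective variety.

\subsection{Organization of the paper}

Section \ref{sec:HHL} fixes notation. Section \ref{sec:construction} constructs $F_\bullet$, and Section \ref{sec:optimal} proves that it is optimal. Section \ref{sec:strata} constructs strata with prescribed topology, which are used in Section \ref{sec:char} to prove Theorems \ref{thm:C} and \ref{thm:D}. Section \ref{sec:examples} contains examples showing the need for our hypotheses.

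\section{Bondal stratification and Hanlon-Hicks-Lazarev resolutions}\label{sec:HHL}

As in \cite{BH,Han}, the input is a quadruple $(L,\Sigma,\psi,G)$. Here $L=\Z^n$, the fan $\Sigma$ is a subfan of the orthant fan, and $\psi:L\to\Lambda$ is a map of lattices with finite cokernel. We set $M=\Lambda^*\subseteq\Z^n$ and $A=\Z^n/M$. The group $G$ maps to $G_0=\Spec\kk[A]$, and $\cX=[U_\Sigma/G]$, where $U_\Sigma\subseteq\A^n$ is the open set defined by $\Sigma$. We assume that $\Sigma$ contains all $n$ rays, as it does in the Cox presentation of a stacky fan; see Remark \ref{rmk:phantom} for the other case.

An $A$-graded $S$-module defines a sheaf on $\cX$, and $S(-a)$ defines $\cO(-\sum a_jD_j)$. For toric varieties, an $A$-grading amounts to equivariance under the torus of $\cY$. When $\cY$ is the identity point we have $G=G_0$, and linearization is no restriction.

\smallskip

The hyperplanes $v_j\in\Z$ cut $V$ into bounded relatively open cells, which we orient $M$-invariantly. The coordinatewise ceiling is constant on each cell $\sigma$; call it $\lceil\sigma\rceil$. The sets $P_a$, $P^a$ and $Q_a$ are the unions of the cells with $\lceil\sigma\rceil\le a$, $\lceil\sigma\rceil\ge a$ and $\lceil\sigma\rceil=a$, respectively. We call the nonempty $Q_a$ the \textit{strata}. Let
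\[
\widetilde C_\bullet=\bigoplus_\sigma S\sigma,\qquad \deg\sigma=\lceil\sigma\rceil,\qquad
d\sigma=\sum_{\tau\text{ facet of }\sigma}\mathrm{sgn}(\sigma,\tau)\,x^{\lceil\sigma\rceil-\lceil\tau\rceil}\,\tau .
\]
The lattice $M$ acts by translating cells. The \textit{HHL complex} is the $A$-graded complex $C_\bullet=\widetilde C_\bullet\otimes_{\kk[M]}\kk$.

The part of $C_\bullet$ of degree $[a]$ is the cellular chain complex of the convex set $P_a$. Hence, over any field, $C_\bullet$ resolves the monoid algebra
\[
R=\kk\big[\{[a]\in A: P_a\ne\emptyset\}\big],
\]
whose sheaf on $\cX$ is $i_*\cO_\cY$; see \cite[\S\S2--3]{BH}.

Put $B_a=\overline{Q_a}\setminus Q_a$, a subcomplex of the relative boundary of the polytope $\overline{Q_a}$. Setting the variables to zero gives
\begin{equation}\label{eq:fiber}
C_\bullet\otimes_S\kk=\bigoplus_{[a]\in BT}C^\BM_\bullet(Q_a),\qquad C^\BM_\bullet(Q_a)=C_\bullet(\overline{Q_a},B_a).
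\end{equation}
We write $\partial$ for the differential of this complex. Its homology is $H_j^\BM(Q_a)=\widetilde H_{j-1}(B_a)$, and we put $\beta_{j,a}=\dim_\kk H_j^\BM(Q_a)$.

If $M$ is positive, there is $\omega\in\Z_{>0}^n$ orthogonal to $M$. It makes $S$ positively graded, so Nakayama's lemma applies.

\section{Construction of the resolutions}\label{sec:construction}

\subsection{Positive lattices}

This subsection restates the construction of \cite[\S4]{Han} over an arbitrary field. Let $M$ be positive, and let $\cB\subseteq\cZ$ be the boundaries and cycles of $C^\BM_\bullet(Q_a)$.

\begin{definition}\label{def:splitting}
A \textit{splitting} is a choice, for each $[a]\in BT$, of projections $\pi_\cZ$ and $\pi_\cB$ of $C^\BM_\bullet(Q_a)$ onto $\cZ$ and $\cB$, preserving homological degree. We then put $\cT=\ker\pi_\cZ$ and $\cH=\cZ\cap\ker\pi_\cB$, so that $C_\bullet^\BM(Q_a)=\cB\oplus\cH\oplus\cT$ and $\cH\cong H_\bullet^\BM(Q_a)$.
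\end{definition}

A total order on the cells of each stratum gives a splitting. Namely, project onto a subspace along the span of the cells that are not leading terms of its elements. We call this the \textit{echelon splitting}.

Fix a splitting. Let $\iota$ and $\pi$ be the inclusion of $\cH$ and the projection onto it. Let $h$ be the inverse of $\partial:\cT\to\cB$ on $\cB$, and zero on $\cH\oplus\cT$. Extend these maps $S$-linearly to $C_\bullet$, and put $\delta=d-\partial$. Define
\begin{equation}\label{eq:F}
F_j=\bigoplus_{[a]\in BT}H_j^\BM(Q_a)\otimes S(-a),\qquad d_F=\sum_{l\ge0}(-1)^l\,\pi\delta(h\delta)^l\iota .
\end{equation}
The sum is finite because $\delta$ strictly lowers the $\omega$-degree of generators. For orthogonal projections over $\C$, the map $h$ is the Moore-Penrose inverse of $\partial$, and \eqref{eq:F} is Han's sum over paths.

\begin{lemma}\label{lem:positive}
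The complex \eqref{eq:F} resolves $R$, and $d_F$ has entries in $(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
Use $\cB,\cH,\cT$ also for the corresponding free summands of $C_\bullet$, and write $d$ in block form. The block $d_{\cB\cT}=\partial+\delta_{\cB\cT}:\cT_j\to\cB_{j-1}$ is inverted by a finite geometric series. Thus $C_j=d\cT_{j+1}\oplus\cH_j\oplus\cT_j$, and $\cT\oplus d\cT$ is an acyclic subcomplex. The quotient is $\cH$ with differential
\[
d_{\cH\cH}-d_{\cH\cT}\,d_{\cB\cT}^{-1}\,d_{\cB\cH},
\]
which expands to $d_F$. Every term of $d_F$ contains $\delta$.
\end{proof}

\subsection{Arbitrary lattices}\label{subsec:general}

Let $J\subseteq\{1,\dots,n\}$ be the union of the supports of the vectors in $M\cap\N^n$, and suppose $J\ne\emptyset$. Let $M_0=M\cap\Z^J$ have rank $r$. Choose a primitive $u\in M_0$ with $u_j>0$ for all $j\in J$. Extend it to a basis $m_1=u,m_2,\dots,m_r$ of $M_0$. After adding multiples of $u$, we may assume that all $m_l$ lie in $\N^J$.

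A prime will denote deletion of the coordinates in $J$. The lattice $M'\cong M/M_0$ is positive. Indeed, if $m\in M$ and $m'\ge0$, then $m+\nu u\ge0$ for large $\nu$, so $m'=0$. Let $F'_\bullet$ be the resolution \eqref{eq:F} for $M'$. It resolves the algebra $R'$ over $S'=\kk[x_j:j\notin J]$.

Choose a homogeneous basis of $F'_\bullet$ and an additive section $s:M'\to M$. Since $V\to V'$ is onto, each basis element $e$ has degree $[a_e']$ for some $a_e=\lceil v_e\rceil$ with $v_e\in V$. Let $\widehat F_\bullet$ be the free $S$-module on the same basis, with $e$ in degree $[a_e]\in BT$. To define its differential, replace each term $c\,x^{b'}$ of the entry of $d_{F'}$ from $e$ to $f$ by $c\,x^b$, where
\begin{equation}\label{eq:lift}
b=a_e-a_f+s(b'-a'_e+a'_f)+\nu|b'|\,u .
\end{equation}
Here $|b'|$ is the sum of the coordinates of $b'$, and $\nu$ is a fixed integer. Outside $J$, the vector $b$ agrees with $b'$. By Lemma \ref{lem:positive} we have $|b'|\ge1$, so we can choose $\nu$ large enough that all these $b$ lie in $\N^n$. Formula \eqref{eq:lift} is additive under composition of entries, so $\widehat F_\bullet$ is a complex. Define
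\begin{equation}\label{eq:Fgeneral}
F_\bullet=\widehat F_\bullet\otimes_S\mathrm{Kos}(x^{m_1}-1,\dots,x^{m_r}-1).
\end{equation}
For positive $M$ we set $J=\emptyset$ and $r=0$, and keep \eqref{eq:F}.

\begin{proposition}\label{prop:general}
The complex $F_\bullet$ is an $A$-graded free resolution of $R$ with degrees in $BT$. Its differential vanishes at the point $z\in\A^n$ with $z_j=1$ for $j\in J$ and $z_j=0$ otherwise. Its ranks are
\[
\rk F_j=\sum_{l=0}^r\binom rl\sum_{[a']\in BT'}\dim H^\BM_{j-l}(Q'_{a'}).
\]
\end{proposition}

\begin{proof}
Only exactness for $J\neq\emptyset$ needs proof. The homology of the Koszul complex is killed by $x^u-1$, so it is unchanged when the $x_j$, $j\in J$, are inverted. As $\kk[\Z^J]$ is free over $\kk[M_0]$, the Koszul complex therefore resolves
\[
\overline S=\kk[\Z^J/M_0]\otimes_\kk S'.
\]
So $F_\bullet$ is quasi-isomorphic to $\widehat F_\bullet\otimes_S\overline S$.

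Setting $x_j=1$ for $j\in J$ is a bijection from the monomials of $\overline S_{[a]}$ to those of $S'_{[a']}$, since both are indexed by the $m'\in M'$ with $a'+m'\ge0$. It thus gives an isomorphism of complexes
\[
(\widehat F_\bullet\otimes_S\overline S)_{[a]}\cong(F'_\bullet)_{[a']}
\]
for each $a$. It also identifies $R_{[a]}$ with $R'_{[a']}$: if $v\in V$ and $v'\le a'$, then $v-tu\in P_a$ for large $t$. The augmentation of $F'_\bullet$ therefore lifts to a homogeneous $S$-linear map $\widehat F_0\otimes_S\overline S\to R$, and the augmented complex is exact in every degree.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Linearized complexes}

Let $S_x=\kk[\Z^n]$ be the Laurent polynomial ring. Each of its $A$-graded pieces contains a unit. Hence taking the part of degree zero is an equivalence from $A$-graded $S_x$-modules to $\kk[M]$-modules. Restriction to the open torus is the functor
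\[
E\mapsto E^\circ=(E\otimes_SS_x)_0 .
\]
We have $R^\circ=\kk[M]/\mathfrak n=\kk$, where $\mathfrak n=(x^m-1:m\in M)$.

For a bounded complex $N$ of finite-dimensional $\kk[M]$-modules, put $C(N)=\widetilde C_\bullet\otimes_{\kk[M]}N$. This is a linearized complex with degrees in $BT$, and $C(\kk)=C_\bullet$. Below, $\Hom_S^\bullet$ denotes the complex of maps that preserve the grading.

\begin{lemma}\label{lem:compare}
The complex $C(N)^\circ$ is quasi-isomorphic to $N$. For every linearized complex $E$ with degrees in $W$, the restriction maps
\begin{align*}
\Hom^\bullet_S(E,C(N))&\to\Hom^\bullet_{\kk[M]}(E^\circ,C(N)^\circ),\\
\Hom^\bullet_S(C(N),E)&\to\Hom^\bullet_{\kk[M]}(C(N)^\circ,E^\circ)
\end{align*}
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Fix $a\in\Z^n$. An element of $C(N)\otimes_SS_x$ of degree $[a]$ is uniquely a finite sum $\sum_\sigma x^{a-\lceil\sigma\rceil}\sigma\otimes y_\sigma$ over the cells of $V$, with $y_\sigma\in N$. So this graded piece is $C_\bullet(V)\otimes_\kk N$. Multiplication by $x^m$ sends $\sigma\otimes y$ to $(\sigma-m)\otimes x^my$. Thus the augmentation $C_\bullet(V)\otimes N\to N$ is a $\kk[M]$-linear quasi-isomorphism.

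For the other claims, filter $E$ by its terms to reduce to $E=S(-a)$ with $[a]\in W$. The sum above lies in $C(N)$ exactly when it involves only cells in $P_a$. So the first map is the inclusion
\[
C_\bullet(P_a)\otimes N\to C_\bullet(V)\otimes N .
\]
It is a quasi-isomorphism because $P_a$ is nonempty and convex.

Given a homogeneous map $\phi:C(N)\to S_x(-a)$, let $\phi_\sigma(y)$ be the coefficient of $x^{\lceil\sigma\rceil-a}$ in $\phi(\sigma\otimes y)$. Then
\[
\phi(\sigma\otimes y)=\sum_{m\in M}\phi_{\sigma+m}(x^{-m}y)\,x^{\lceil\sigma\rceil+m-a}.
\]
This identifies the complex of such maps with $C_c^\bullet(V)\otimes N^*$, where $C_c^\bullet$ denotes finitely supported cellular cochains. The map $\phi$ takes values in $S(-a)$ exactly when $\phi_\sigma=0$ for all cells outside $P^a$. So the second map is
\[
C_c^\bullet(P^a)\otimes N^*\to C_c^\bullet(V)\otimes N^* .
\]
The set $P^a$ is nonempty, open and convex. Extension by zero is therefore an isomorphism $H_c^\bullet(P^a)\to H_c^\bullet(V)$.
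\end{proof}

\begin{proposition}\label{prop:retract}
Let $E$ be a linearized complex with degrees in $W$, and suppose that each $H_l(E^\circ)_{\mathfrak n}$ has finite length $\lambda_l$. Then $E$ has a homotopy retract $C(N)$ with $H_l(N)=H_l(E^\circ)_{\mathfrak n}$. In particular, $S(-a)$ occurs in $E_j$ at least $\sum_l\lambda_l\,\beta_{j-l,a}$ times.
\end{proposition}

\begin{proof}
The point $\mathfrak n$ is isolated in the support of $E^\circ$, or outside it. So $R\Gamma_{\mathfrak n}E^\circ$ is a direct summand of $E^\circ$ in the derived category. It is represented by a bounded complex of $\mathfrak n$-power torsion modules with finite-dimensional homology. This complex has a quasi-isomorphic subcomplex $N$ with finitely generated, hence finite-dimensional, terms.

Since $E^\circ$ and $C(N)^\circ$ are bounded complexes of free modules, there are chain maps $C(N)^\circ\to E^\circ\to C(N)^\circ$ whose composite is homotopic to the identity. By Lemma \ref{lem:compare}, they lift up to homotopy to maps $C(N)\to E\to C(N)$. By the same lemma with $C(N)$ in place of $E$, this composite is also homotopic to the identity.

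For the last claim, set the variables to zero. In degree $[a]$ the complex $C(N)$ becomes $C^\BM_\bullet(Q_a)\otimes_\kk N$, and the K\"unneth formula applies.
\end{proof}

\begin{theorem}\label{thm:main}
The complex $F_\bullet$ is a linearized resolution of $i_*\cO_\cY$ with degrees in $BT$. If $E$ is a linearized complex with degrees in $W$ that resolves $i_*\cO_\cY$ over the open torus, then $F_\bullet$ is a homotopy retract of $E$, and $\rk F_j\le\rk E_j$ for all $j$. If $M$ is positive, then $F_\bullet$ is a direct summand of $E$.
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:general}. By hypothesis, $E^\circ\otimes_{\kk[M]}S_x$ resolves $S_x/\mathfrak nS_x$. Since $S_x$ is free over $\kk[M]$, the complex $E^\circ$ resolves $\kk$. By Proposition \ref{prop:retract}, $C_\bullet$ is a homotopy retract of $E$. So is $F_\bullet$, as both are graded free resolutions of $R$.

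Let $F_\bullet\to E\to F_\bullet$ be homotopic to the identity. Since $d_F$ vanishes at $z$, this composite equals the identity on the fiber at $z$. The rank inequality follows. If $M$ is positive, then $z=0$ and the composite is an isomorphism by Nakayama's lemma.
\end{proof}

\begin{remark}\label{rmk:phantom}
If the $j$-th ray is missing from $\Sigma$, as happens for torus factors, one should invert $x_j$ in $S$. Then omit the $j$-th inequality from the definitions of $P_a$, $P^a$ and nonnegativity, and put $j$ in $J$. If $J$ consists only of such indices, take $u=0$ and any basis of $M_0$. The construction \eqref{eq:Fgeneral}, the homotopy retraction and the rank inequality hold with the same proofs.
\end{remark}

\subsection{Complexes without linearization}

Let $X$ be a smooth projective toric variety with character lattice $M_X\subseteq\Z^n$. Its Bondal-Thomsen line bundles are the $\cO(-D_\theta)$, where $D_\theta=\sum\lceil\theta_j\rceil D_j$ and $\theta\in(M_X)_\R$. Let $Y\subseteq X$ be a normal toric subvariety, with character lattice $M_Y=M_X/M$. Write $\pr:(M_X)_\R\to(M_Y)_\R$ for the projection.

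We use the vanishing theorems of Demazure and Batyrev-Borisov \cite[Theorems 9.2.3 and 9.2.7]{CLS}, whose proofs work over any field. For a nef Cartier divisor $D$ on $Y$ with polytope $\Pi$, they state the following. The cohomology of $\cO(D)$ lies in degree $0$, and its dimension is the number of lattice points of $\Pi$. The cohomology of $\cO(-D)$ lies in degree $\dim\Pi$, and its dimension is the number of lattice points in the relative interior of $\Pi$.

\begin{theorem}\label{thm:nonlinear}
Suppose that $Y$ avoids the stable base locus of every $D_\theta$. Then $F_\bullet$ is a direct summand of every bounded complex $E$ of sums of Bondal-Thomsen line bundles that is isomorphic to $\cO_Y$ in $D^b(X)$.
\end{theorem}

\begin{proof}
Fix $\theta$. Put $a=\lceil\theta\rceil$, $D=D_\theta$ and $D'=-K_X-D$. For a cone $\gamma$ of $X$, choose $\xi\in(M_X)_\R$ positive on the rays of $\gamma$. For small $\epsilon>0$ we have $\lceil-\theta_j+\epsilon\xi_j\rceil\le1-a_j$, with equality on the rays of $\gamma$. So $D'-D_{-\theta+\epsilon\xi}$ is effective and misses the orbit of $\gamma$. Hence $Y$ avoids the stable base locus of $D'$ as well.

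Let $\Pi$ and $\Pi'$ be the polytopes of $D$ and $D'$. If the orbit of $\gamma$ meets $Y$, then $\Pi$ has a point at which the inequalities indexed by the rays of $\gamma$ are equalities. So the support functions of $D$ and $\Pi$ agree on $\gamma$. These cones cover the fan of $Y$. Thus $D|_Y$ is nef with polytope $\pr\Pi$, and likewise $D'|_Y$ is nef with polytope $\pr\Pi'$. The latter has full dimension, because $\theta$ is an interior point of $\Pi'$.

Now grade $S$ by $\operatorname{Pic}X$. Summing the identifications in the proof of Lemma \ref{lem:compare} over $M_Y$ gives
\begin{align*}
H^j\Hom_S^\bullet(S(-D),F_\bullet)&=\bigoplus_{m\in M_Y}H_{-j}(P_{a+m}),\\
H^j\Hom_S^\bullet(F_\bullet,S(-D))&=\bigoplus_{m\in M_Y}H_c^j(P^{a+m}).
\end{align*}
On each summand, restriction to the open torus is injective. Therefore these groups inject into
\[
H^j(Y,\cO(D))\qquad\text{and}\qquad \Ext^j_X(\cO_Y,\cO(-D))\cong H^{\dim X-j}(Y,\cO(-D'))^*,
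\]
respectively. We have $P_{a+m}\ne\emptyset$ exactly when $m\in\pr\Pi$. We have $P^{a+m}\neq\emptyset$ exactly when $-m$ is interior to $\pr\Pi'$. By the vanishing theorems the dimensions agree, so both injections are isomorphisms.

The terms of $F_\bullet$ are also Bondal-Thomsen line bundles of $X$. By induction on the number of terms, homotopy classes of maps $E\to F_\bullet$, $F_\bullet\to E$ and $F_\bullet\to F_\bullet$ coincide with morphisms in $D^b(X)$. Thus $F_\bullet$ is a homotopy retract of $E$. Since $S$ is positively graded by $\operatorname{Pic}X$, it is a direct summand, as before.
\end{proof}

\section{Strata with prescribed topology}\label{sec:strata}

In this section we fix the lattice $M$ and choose the ray generators in $\Lambda=M^*$. We let $G=G_0$, so that $\cY$ is the identity point. Let $k\ge3$. The group $\Gamma$ is either trivial, with $M=\Z^k$, or cyclic of prime order $p\le k+1$, with
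\[
M=\Z[\zeta_p]\oplus\Z^{k-p+1}\quad(p\text{ odd}),\qquad M=\Z_{\mathrm{sgn}}^2\oplus\Z^{k-2}\quad(p=2).
\]
A generator acts on the first summand by $\zeta_p$ or by $-1$, and trivially on the second. Identify $V$ with $\Lambda_\R$ by an invariant inner product, and let $\Sph$ be the unit sphere.

\begin{proposition}\label{prop:stack}
Let $K\subseteq\Sph$ be a nonempty compact invariant set that is an equivariant retract of a neighborhood. There is a smooth projective toric Deligne-Mumford stack with character lattice $M$ and $\Gamma$-invariant stacky fan, and a $\Gamma$-fixed class $[a]\in BT$, such that $K$ is an equivariant retract of $B_a$.
\end{proposition}

\begin{proof}
If $V^\Gamma\ne0$, let $\theta=e_k/3$ and $q=3$. Otherwise let $\theta=(1-\zeta_p)^{-1}$ and $q=p$. In both cases the image of $\theta$ in $V/M$ is $\Gamma$-fixed and has order $q\ge3$. The set
\[
\Lambda_\theta=\{u\in\Lambda:\langle u,\theta\rangle\in-\tfrac1q+\Z\}
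\]
is an invariant coset of a subgroup of finite index. If $V^\Gamma\neq0$, it contains $-e_k^*+3\Lambda^\Gamma$.

Choose $\epsilon>0$ small enough that $\cos\epsilon>0.9$ and the retraction is defined on the angular $2\epsilon$-neighborhood $O$ of $K$. For small $\eta>0$, choose disjoint finite invariant sets $I_+,I_-\subseteq\Sph$ such that $I_+$ and $-I_-$ are within Hausdorff distance $\eta$ of $\Sph$ and $K$, respectively. Barycentrically subdivide the face fan of the convex hull of $I_+\cup I_-$, and add the new directions to $I_+$. Now $I=I_+\cup I_-$ is the set of ray directions of an invariant projective simplicial fan.

For large $t$, choose vectors $u_y\in\Lambda$, equivariantly in $y\in I$, with
\begin{equation}\label{eq:rays}
\begin{aligned}
u_y&\in\Lambda_\theta, & u_y&=ty+o(t) &&\text{for }y\in I_+,\\
u_y&\in-\Lambda_\theta, & u_y&=ty/\cos\epsilon+o(t) &&\text{for }y\in I_- .
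\end{aligned}
\end{equation}
This is possible because every stabilizer is trivial or equal to $\Gamma$. A projective simplicial fan remains one when its rays are slightly perturbed. So the $u_y$ generate the rays of an invariant stacky fan of the required kind. Put
\[
g(x)=\max_{y\in I_+}\langle u_y,x\rangle/t,\qquad f(x)=\max_{y\in I_-}\langle-u_y,x\rangle/t .
\]
For small $\eta$ and large $t$, these functions are uniformly close on $\Sph$ to $1$ and to $\cos\operatorname{dist}(x,K)/\cos\epsilon$. We may therefore assume that $g>0$ on $\Sph$, that
\begin{equation}\label{eq:sandwich}
K\subseteq\{x\in\Sph:f(x)\ge g(x)\}\subseteq O,
\end{equation}
and that
\begin{equation}\label{eq:width}
|\langle u_y,x\rangle|/t<2\le q-1\qquad\text{whenever }g(x)\le1\text{ and }y\in I.
\end{equation}

Let $Q_a$ be the stratum containing $\theta$. It contains $\theta+x/(qt)$ exactly when
\[
1-q<\langle u_y,x\rangle/t\le1\quad(y\in I_+),\qquad 1-q\le\langle-u_y,x\rangle/t<1\quad(y\in I_-).
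\]
By \eqref{eq:width} the lower bounds are redundant. In the coordinate $x$, on which $\Gamma$ acts linearly, we get $Q_a=\{g\le1,\ f<1\}$ and $B_a=\{g\le f=1\}$. Radial projection identifies $B_a$ with the middle set in \eqref{eq:sandwich}.
\end{proof}

Resolving singularities adds rays, whose hyperplanes could cut $Q_a$ into pieces. We prevent this by an integral projective change of coordinates.

\begin{proposition}\label{prop:variety}
If $\Gamma$ is trivial and $k\ge4$, the stack in Proposition \ref{prop:stack} can be replaced by a smooth projective toric variety.
\end{proposition}

\begin{proof}
The congruence in \eqref{eq:rays} involves only the last coordinate of $u_y$. By the prime number theorem, we may thus require that the third coordinate of each $u_y$ be, up to sign, a prime not dividing the second. In particular, $u_y$ is primitive. Fix these vectors and the stratum $Q=Q_a$.

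Let $\Aff=\Z^{k+1}$ be the lattice of integral affine functions on $V$, with the constant term as last coordinate. Let $\ell_y\in\Aff$ have linear part $u_y$ and satisfy $\ell_y(\theta)=\mp1/3$ for $y\in I_\pm$. By \eqref{eq:width},
\begin{equation}\label{eq:Q}
Q=\{\ell_y\le0\text{ for }y\in I_+,\ \ell_y>0\text{ for }y\in I_-\},\qquad|\ell_y|<1\text{ on }\overline Q .
\end{equation}

\textit{Step 1: change of coordinates.} For a large integer $s$, consider the surjection
\[
\rho_s:\Aff\to\Z^k,\qquad(w_1,\dots,w_{k+1})\mapsto(sw_1+w_2,\ sw_2+w_3,\ \dots,\ sw_k+w_{k+1}).
\]
Its kernel is generated by $\kappa_s=(-1)^k(1,-s,\dots,(-s)^k)$. As $s\to\infty$, the function $\kappa_s/s^k$ tends to the constant $1$. So we may assume $\kappa_s\ge1$ on $\overline Q$.

View $V$ as the hyperplane of $\Aff_\R^*$ on which the constant function $1\in\Aff$ takes the value $1$. Let $V_s$ be the hyperplane $\kappa_s=1$, with an integral point as origin. On $V_s$, an element $\ell\in\Aff$ is an integral affine function with linear part $\rho_s\ell$. Since $\overline Q$ is bounded and of full dimension, the weak forms of the inequalities defining $Q$ cut out the cone over $\overline Q$ in $\Aff_\R^*$. Let $Q_s$ be the radial projection of $Q$ to $V_s$. This projection divides the values of $\ell_y$ by $\kappa_s\ge1$. So \eqref{eq:Q} holds for $Q_s$ in $V_s$. Hence $Q_s$ is a stratum for the vectors
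\[
u_y^s=\rho_s\ell_y=su_y+O(1),
\]
and $(\overline{Q_s},Q_s)$ is homeomorphic to $(\overline Q,Q)$.

Write $\ell_y=(w_1,\dots,w_{k+1})$. The integer $w_2^2-w_1w_3$ is nonzero, because the prime $|w_3|$ does not divide $w_2$. Take $s$ divisible by these integers for all $y$. A prime dividing $sw_1+w_2$ and $sw_2+w_3$ divides $w_2^2-w_1w_3$. It then divides $s$, and so both $w_2$ and $w_3$, which is impossible. Thus every $u_y^s$ is primitive.

\smallskip

\textit{Step 2: a smooth fan.} Choose $0<\alpha<1$ so small that, for each $y$, the only lattice points within distance $2\alpha|u_y|$ of the segment $[0,u_y]$ are its endpoints. Choose a smooth projective fan $\Sigma_0$ in $\R^k$ whose cones have angular diameter less than $\alpha$. Neither choice depends on $s$.

We make the vectors $u_y^s$ into rays, one at a time. Suppose $u_y^s=\sum_{l=1}^jc_lb_l$, where $b_1,\dots,b_j$ generate a cone of the current fan, $j\ge2$, and all $c_l\ge1$. Take the star subdivision at $w=b_1+\dots+b_j$. The fan stays smooth and projective, and the sum of the coefficients of $u_y^s$ decreases. Since $u_y^s$ is primitive, it eventually becomes a ray generator.

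For each $w$ added in this way, both $w$ and $u_y^s-w$ lie in one cone of $\Sigma_0$. So $|w|\le|u_y^s|$, and $w$ is within distance $\alpha|u_y^s|$ of $[0,u_y^s]$. Consequently every ray generator $w$ of the final fan satisfies
\begin{equation}\label{eq:close}
\operatorname{dist}(w/s,[0,u_y])\le\alpha|u_y|+o(1)\quad\text{for some }y,
\end{equation}
uniformly as $s\to\infty$. This includes the rays of $\Sigma_0$, for which $w/s\to0$.

\smallskip

\textit{Step 3: the other rays do not cut the stratum.} Suppose a ray generator $w$ takes an integer value on $\overline{Q_s}$. Then $w=\rho_s\ell$ for some $\ell=(u,c)\in\Aff$ that vanishes at a point of $\overline Q$. Since $\overline Q$ is bounded, $c=O(|u|)$, and so $w=su+O(|u|)$. By \eqref{eq:close}, $u$ is bounded and $u=w/s+o(1)$. For large $s$, the choice of $\alpha$ forces $u=0$ or $u=u_y$.

If $u=0$, then $\ell=0$ and $w=0$, which is absurd. If $u=u_y$, then $\ell-\ell_y$ is an integer constant, and it is zero because $|\ell_y|<1$ on $\overline Q$. So $w=u_y^s$. The ceiling of every other ray generator is therefore constant on $\overline{Q_s}$, and $Q_s$ is a stratum for the smooth fan.
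\end{proof}

\section{Canonical and integral resolutions}\label{sec:char}

\subsection{Canonical resolutions}

An \textit{isomorphism} between two lattices in $\Z^n$ is a permutation of the coordinates carrying one to the other. It permutes the variables of $S$, and it identifies the algebras $R$ and the strata of the two lattices. So it identifies the modules $\bigoplus_{[a]}H_\bullet^\BM(Q_a)\otimes S(-a)$.

\begin{definition}\label{def:canonical}
We say that \textit{canonical minimal resolutions in codimension $k$ exist} over $\kk$ if the following holds. For every $n$ and every positive $M\subseteq\Z^n$ of rank $k$, one can choose a differential and an augmentation that make $\bigoplus_{[a]}H_\bullet^\BM(Q_a)\otimes S(-a)$ an $A$-graded resolution of $R$, and these choices commute with all isomorphisms.
\end{definition}

\begin{theorem}\label{thm:canonical}
Let $k\ge1$ and $p=\operatorname{char}\kk$. Canonical minimal resolutions in codimension $k$ exist over $\kk$ if and only if $p=0$, or $p>k+1$, or $(k,p)\in\{(1,2),(2,3)\}$.
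\end{theorem}

\begin{proof}
\textit{Existence for $p=0$ or $p>k+1$.} Let $U\subseteq\Lambda$ be the set of coordinate functions on $V$. A \textit{frame} is an ordered basis of $\Lambda_\Q$ contained in $U$. Expressing $U$ in a frame and sorting lexicographically gives a list of vectors in $\Q^k$. Call a frame \textit{leading} if its list is lexicographically least.

Two frames give the same list exactly when they differ by a linear automorphism of $\Lambda_\Q$ preserving $U$. So the number of leading frames is the order of a finite subgroup of $GL_k(\Q)$. The characteristic polynomial of an element of prime order $p$ is divisible by the $p$-th cyclotomic polynomial, which forces $p\le k+1$. Hence the number of leading frames is invertible in $\kk$.

A frame orders $V$ lexicographically, and so orders the cells by their barycenters. This order is invariant under translation and defines an echelon splitting. Average $\pi_\cZ$ and $\pi_\cB$ over all leading frames. An average of projections onto a fixed subspace is a projection onto it. We obtain a splitting that commutes with all isomorphisms, and \eqref{eq:F} is the required resolution.

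\smallskip

\textit{Existence for $k=p-1\le2$.} It is enough to treat one $M$ in each isomorphism class, equivariantly for its automorphism group $\mathrm{Aut}$. Equivalently, we need a $\Z^n$-graded resolution of $\widetilde R=H_0(\widetilde C_\bullet)$ on the generators $\bigoplus_{a\in\Z^n}H_\bullet^\BM(Q_a)$ that is equivariant for $M\rtimes\mathrm{Aut}$. Choose $\omega$ invariant. We define the differential by induction on $\omega(a)$, which is nonnegative whenever $P_a\ne\emptyset$.

Suppose that the augmented complex on the generators of smaller $\omega$-degree has been constructed, and is exact in all smaller $\omega$-degrees. Its part of degree $a$ is a complex $E$ with
\[
E_{-1}=\widetilde R_a,\qquad E_j=\bigoplus_{b\le a,\ b\ne a}H_j^\BM(Q_b)\quad(j\ge0).
\]
Tensoring the augmented complex with the Koszul complex of the variables gives natural isomorphisms
\[
H_{j-1}(E)\cong\Tor_j^S(\widetilde R,\kk)_a=H_j^\BM(Q_a).
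\]
Any lifting of these classes to cycles defines the differential on the new generators, and makes the complex exact in degree $a$. We need a lifting that is equivariant for the stabilizer of $a$; it can then be transported along the orbit of $a$.

We may assume $Q_a\neq\emptyset$. The stabilizer acts on $E$ through a finite group $\Gamma_a$ of affine transformations of $V$. Since $k=p-1$, an element of order $p$ in $\Gamma_a$ has exactly one fixed point. Any stratum that it preserves is convex, and so contains this point. It therefore preserves no stratum other than $Q_a$. Thus for $j\ge0$ the module $E_j$ is a sum of modules induced from subgroups of order prime to $p$, and is projective over $\kk\Gamma_a$.

Since $k\le2$, the set $B_a$ is a subcomplex of a sphere of dimension at most $1$. Its reduced homology lies in at most one degree $j-1$, and so does the homology of $E$. Then $E_{\ge j}$ is a finite projective resolution of the boundaries in $E_{j-1}$. As $\kk\Gamma_a$ is self-injective, this module of boundaries is injective. It splits off the cycles, which gives the lifting.

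\smallskip

\textit{Nonexistence for $k=p=2$.} Take the identity point of $\PP(3,1,1)$, the example in \cite[\S6]{Han}. Here $R=\kk[x,y,z]/(y-z,x-y^3)$. The involution $y\leftrightarrow z$ acts trivially on the one-dimensional space of generators of $F_1$ of degree $3$, since $p=2$. Such a generator must map to $cx+f(y,z)$, where $c\ne0$ and $f$ is a symmetric cubic form. Then $f(1,1)=0$ in characteristic $2$, so the image does not vanish at $(1,1,1)$. This is a contradiction.

\smallskip

\textit{Nonexistence for $k\ge3$ and $0<p\le k+1$.} Let $\Gamma=\Z/p$ act as in Section \ref{sec:strata}. There is an invariant plane in $V$ whose unit circle $K_1$ is rotated freely by $\Gamma$. Its orthogonal complement contains a set $K_2$ that is either a fixed unit vector or a second such circle. Apply Proposition \ref{prop:stack} to $K=K_1\sqcup K_2$, with the nearest point retraction. The group $\Gamma$ permutes the rays, so it acts by automorphisms of the resulting positive lattice $M\subseteq\Z^n$.

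Suppose that $\Gamma$ acts on a minimal resolution $F_\bullet$, compatibly with its action on $R$. Tensor the quasi-isomorphisms $F_\bullet\to R\leftarrow C_\bullet$ with the Koszul resolution of $\kk$. This shows that $F_\bullet\otimes_S\kk$ and $C_\bullet\otimes_S\kk$ are equivariantly quasi-isomorphic. Taking degree $[a]$, we see that $C_\bullet^\BM(Q_a)$ is \textit{formal}, that is, isomorphic to its homology in $D(\kk\Gamma)$.

Since $\overline{Q_a}$ is contractible, this complex is a shift of the reduced chain complex of $B_a$ in $D(\kk\Gamma)$. A retract $E'$ of a formal complex $E$ is formal: choose $E\cong H(E)$ inducing the identity on homology, and use the composite $E'\to E\cong H(E)\to H(E')$. So the reduced chain complex of $K$ is formal.

The group $\Gamma$ acts trivially on $\widetilde H_\bullet(K)$, and $H_j(\Gamma,\kk)=\kk$ for all $j\ge0$. By formality, the reduced equivariant homology of $K$ in each large degree has dimension $\dim\widetilde H_\bullet(K)$. This number is $2$ if $K_2$ is a point, and $3$ if it is a circle. But a circle with a free action has no equivariant homology above degree $1$. The long exact sequence of the map from $K$ to a point shows that the true dimensions are $0$ and $1$, respectively. This is a contradiction.
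\end{proof}

\begin{remark}
The last argument does not assume that $\Gamma$ acts on $F_\bullet$ by constant matrices. So for $k\ge3$ and $0<p\le k+1$, there is a point of a smooth projective toric Deligne-Mumford stack, fixed by an automorphism of order $p$, whose minimal resolution has no compatible equivariant structure at all.
\end{remark}

\subsection{Resolutions over the integers}

\begin{theorem}\label{thm:integral}
\leavevmode
\begin{enumerate}
\item If $k\le4$, there is a complex of graded free $\Z[x_1,\dots,x_n]$-modules whose base change to any field is a resolution $F_\bullet$ as in Section \ref{sec:construction}.
\item For all $k\ge5$ and $m\ge2$ there is a smooth projective toric $k$-fold whose identity point has a stratum $Q_a$ such that $\Z/m$ is a summand of $H_2^\BM(Q_a;\Z)$. The ranks of $F_2$ and $F_3$ are then larger in every characteristic dividing $m$ than in characteristic zero.
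\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose first that $M$ is positive. Each $B_a$ is a subcomplex of a sphere of dimension at most $3$. By Alexander duality its integral homology is torsion-free. So the cycles and boundaries of $C_\bullet^\BM(Q_a;\Z)$ are direct summands, and there is a splitting over $\Z$. Formula \eqref{eq:F} commutes with base change. For general $M$, apply this to $M'$ and use \eqref{eq:lift} and \eqref{eq:Fgeneral}, which introduce no denominators.

(2) The map $w\mapsto(w^m,(1-|w|^2)w)$ from the closed unit disk to $\C^2$ identifies only boundary points with the same $m$-th power. Its image $K$ is thus a finite CW complex with $H_1(K;\Z)=\Z/m$. Embed $\C^2$ in the sphere $\Sph$, which has dimension $k-1\ge4$. Being compact and locally contractible, $K$ is a neighborhood retract \cite[Theorem A.7]{Hatcher}. Proposition \ref{prop:variety} gives a smooth projective toric variety for which $K$ is a retract of some $B_a$. Now use $H_2^\BM(Q_a;\Z)=\widetilde H_1(B_a;\Z)$ and the universal coefficient theorem.
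\end{proof}

By Theorem \ref{thm:main}, in the situation of (2) no Bondal-Thomsen resolution of the point in a characteristic dividing $m$ is as small as Han's resolution over $\C$.

\section{Examples}\label{sec:examples}

\begin{example}[The linearization is needed]\label{eg:F2}
Let $X=\mathbb F_2$, with rays $(1,0)$, $(0,1)$, $(-1,2)$, $(0,-1)$. The variables have degrees $f$, $H-2f$, $f$, $H$. The lattice $M=\Z\cdot(3,-1,-5,1)$ defines the curve
\[
Y=\{x_1^3x_4=x_2x_3^5\},
\]
which is a section of the ruling. In the coordinate on $V$ given by the generator of $M$, the strata in $[0,1)$ and their divisor classes are:
\[
\begin{array}{ccccccc}
\{0\}&(0,\frac15)&[\frac15,\frac13]&(\frac13,\frac25)&[\frac25,\frac35)&[\frac35,\frac23]&(\frac23,\frac45)\\[3pt]
0&H+f&H&H+f&H&H-f&H
\end{array}
\]
together with $[\frac45,1)$, of class $H-f$. Closed strata contribute to $F_0$, open ones to $F_1$, and half-open ones to neither. So the minimal resolution of \cite{Han} is
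\[
\cO(-H-f)^{\oplus2}\oplus\cO(-H)\longrightarrow\cO\oplus\cO(-H)\oplus\cO(-H+f).
\]
Compare it with
\[
\cO(-H-f)^{\oplus2}\xrightarrow{\ \begin{pmatrix}x_1x_4&x_2x_3^3\\ x_3^2&x_1^2\end{pmatrix}\ }\cO\oplus\cO(-H+f).
\]
The second row is surjective on $X$, with kernel generated by $(x_1^2,-x_3^2)$. The first row sends this generator to the equation of $Y$. So the second complex also resolves $\cO_Y$. It has no invertible entries and has smaller ranks. In agreement with Theorem \ref{thm:nonlinear}, $Y$ meets the negative section, which is the stable base locus of $H-f$.
\end{example}

\begin{example}[The degrees must be restricted]
For the identity point of the del Pezzo surface of degree $6$, the strata are one vertex, three open edges and two open triangles. So $F_\bullet$ has ranks $(1,3,2)$, and no resolution with degrees in $W$ is smaller. The Koszul resolution pulled back from $\PP^2$ has ranks $(1,2,1)$.
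\end{example}

\begin{example}[Canonicity needs positivity]\label{eg:mu3}
Let $\kk=\C$ and $M=\{(a,b):a\equiv b\bmod3\}$. This lattice defines the identity point of $[\A^2/\mu_3]$, considered in \cite{BH}. Here $J=\{1,2\}$, and \eqref{eq:Fgeneral} gives the Koszul complex of $I=(xy-1,x^3-1)$, with ranks $(1,2,1)$.

Suppose that the involution $x\leftrightarrow y$ acts by constant matrices on a graded resolution $E$ of $S/I$ with these ranks. It acts on $A=\Z/3$ by $-1$, so $E_0=E_2=S$. Exactness at the origin forces $E_1=S^2$. Hence $I=(f,g)$, where $f$ and $g$ are eigenvectors of the involution of degree $0\in A$. They span the cotangent space at $(1,1)$, so one of them, say $g$, is anti-invariant. Then $g(t,t)=0$, and $f(t,t)$ must generate $(t^2-1,t^3-1)=(t-1)$. But $f$ has no linear terms, because it has degree $0\in A$. So no such action exists, and some choice in Section \ref{subsec:general} is unavoidable.
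\end{example}

\end{document}
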